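# Adem relations in closed form, and their complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kechagias proved that the map imposing the Adem relations in the Dyer–Lashof algebra is dual to the inclusion of $GL_n$-invariants into Borel invariants. He deduced recursive algorithms for the dual basis and for admissible normal forms. We solve both problems in closed form, at every prime and with Bocksteins: the dual of an admissible operation is the transfer of a single Borel monomial. We then show that an Adem coefficient can be computed in linear time when the length is fixed, and that deciding whether it is nonzero is $\mathrm{Mod}_p\mathrm P$-complete in general. The coefficient formula and the complexity results also hold for the Steenrod algebra.

## 1. Introduction

### Previous results

Let $R[n]$ be the length-$n$ part of the mod $p$ Dyer–Lashof algebra. Let $T[n]$ be the corresponding space before the Adem relations are imposed, and $\rho:T[n]\to R[n]$ the quotient map.

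Madsen [Mad] and May [CLM, I.3] computed the algebra $R[n]^*$. Its monomials pair triangularly with the admissible basis. Kechagias [K1, Theorem 4.15], extending a result of Mùi at $p=2$, identified $\rho^*$ with an inclusion of rings of invariants. His algorithms [K1, 4.16 and 4.20] enumerate admissible sequences in the given degree and solve a triangular system. For fixed $n\ge2$, the number of such sequences can be exponential in the number of digits of the input.

Turner [T] and Chơn [C] constructed other bases of $R[n]$, again using triangular pairings. For the mod 2 Steenrod algebra, Turgay and Kaji [TK, Problem 1.1(i)] ask for the coefficients of an arbitrary word in the admissible basis, and give an algorithm. I know of no earlier closed formula for these coefficients in arbitrary length, and of no hardness theorem for them.

The use of Hecke operators and the transfer to study homology operations is due to Kuhn [Ku]; see also [K2]. The use of residues for Adem relations goes back to Bullett and Macdonald [BM].

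### Notation

Fix a prime $p$. For $\lambda\in\mathbb Z$, put $\binom\lambda\mu=\lambda(\lambda-1)\cdots(\lambda-\mu+1)/\mu!$ if $\mu\ge0$, and $\binom\lambda\mu=0$ if $\mu<0$.

Let $\mathcal B$ be the $\mathbb F_p$-algebra generated by $Q^s,\beta Q^s$ for $s\in\mathbb Z$, subject to the Adem relations
$$Q^rQ^s=\sum_i(-1)^{r+i}\binom{(p-1)(i-s)-1}{pi-r}Q^{r+s-i}Q^i\qquad(r>ps),$$
$$Q^r\beta Q^s=\sum_i(-1)^{r+i}\left[\binom{(p-1)(i-s)}{pi-r}\beta Q^{r+s-i}Q^i-\binom{(p-1)(i-s)-1}{pi-r-1}Q^{r+s-i}\beta Q^i\right]\quad(r\ge ps),$$
and those obtained by applying $\beta$ on the left, with $\beta^2=0$. For $p=2$, omit all Bocksteins and all exterior generators below.

An *index* is a pair $I=(\epsilon,a)\in\{0,1\}^n\times\mathbb Z^n$. We call the $a_k$ its *exponents*. It labels the word
$$Q_I=\beta^{\epsilon_1}Q^{s_1}\cdots\beta^{\epsilon_n}Q^{s_n},\qquad a_k=s_k-\sum_{l>k}\big((p-1)s_l-\epsilon_l\big).$$
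Since $a_{k+1}-a_k=ps_{k+1}-\epsilon_{k+1}-s_k$, the word is admissible exactly when $a_1\le\dots\le a_n$. If $a_k>a_{k+1}$, we say that $I$ has a *descent* at $k$.

Let $V=\langle y_1,\dots,y_n\rangle_{\mathbb F_p}$ and $V_k=\langle y_1,\dots,y_k\rangle$. The group $G=GL(V)$ acts on $\Lambda(x_1,\dots,x_n)\otimes\mathbb F_p(y_1,\dots,y_n)$, in the same way on the $x_i$ and the $y_i$. Define $\mathbb F_p$-linear functions on $V$ by $f_0(v)=v$, $g_0(y_i)=x_i$, and
$$h_k=f_{k-1}(y_k)^{p-1},\quad u_k=\frac{g_{k-1}(y_k)}{f_{k-1}(y_k)},\quad f_k=h_kf_{k-1}-f_{k-1}^p,\quad g_k=g_{k-1}-u_kf_{k-1}.$$
As a polynomial,
$$f_k(Y)=(-1)^k\prod_{v\in V_k}(Y-v)=\sum_i(-1)^id_{k,i}Y^{p^i},$$
where the $d_{k,i}$ are the Dickson invariants. Because the Moore determinant is nonzero, $g_k$ is the unique function of the form $g_0(v)-\sum_{i<k}\tau_{k,i}v^{p^i}$ that vanishes on $V_k$. Thus $f_k,g_k$ depend only on $V_k$, and $h_k,u_k$ depend only on $V_{k-1}\subset V_k$. The $h_k$ are the polynomial Borel generators of [K1], and $u_k=\pm M_{k;k-1}/L_k$ in Mùi's notation.

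The monomials
$$m_I=u_1^{\epsilon_1}\cdots u_n^{\epsilon_n}h_1^{a_1}\cdots h_n^{a_n}$$
are linearly independent, since the $h_k$ are algebraically independent and the $u_k$ are triangular in the $x_i$. Let $\Delta$ be their span, and write $[m_I]F$ for a coefficient. Each $F\in\Delta$ is fixed by the stabilizer $B$ of the flag $V_\bullet$, so it has a value $gF$ at each complete flag $gV_\bullet$. Put
$$\operatorname{Tr}F=\sum_{g\in G/B}gF,\qquad E_J=\operatorname{Tr}m_J .$$

Finally, define matrices $K_k(I,J)$ for $1\le k<n$. Let $(a,b)$ and $(a',b')$ be the exponents of $J$ and $I$, respectively, in positions $k,k+1$. Set
$$K_k(I,J)=(-1)^{a'-b-\delta}\binom{(p-1)(b-b')-1+\delta}{a'-b-1}\tag{1}$$
if $I$ and $J$ agree in all other positions, $a'+pb'=a+pb+\delta$, and one of the following holds:

- $\delta=0$, and $I,J$ have the same $\epsilon$;
- $\delta=1$, and $(\epsilon_k,\epsilon_{k+1})$ is $(1,0)$ in $J$ and $(0,1)$ in $I$.

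All other entries are zero.

### New results

**Theorem A.**

1. For admissible $J$, the element $E_J$ lies in $\Delta$ and equals $m_J$ plus a combination of inadmissible monomials. These $E_J$ form a basis of the $G$-invariants in $\Delta$.
2. The admissible normal form of any word is
$$Q_I=\sum_{J\text{ admissible}}A(I,J)\,Q_J,\qquad A(I,J)=[m_I]E_J .$$
3. Let $r=\binom n2$ and $(k_1,\dots,k_r)=(1,\dots,n-1;\ 1,\dots,n-2;\ \dots;\ 1)$. With $\mathbf 1$ the identity matrix,
$$A(I,J)=\sum_{I=I_0,I_1,\dots,I_r=J}\ \prod_{\nu=1}^r(\mathbf 1+K_{k_\nu})(I_{\nu-1},I_\nu).\tag{2}$$

The number of summations in (2) depends only on $n$.

Call $I$ *allowable* if $2a_k\ge\epsilon_k+\dots+\epsilon_n$ for all $k$. This says that every terminal segment of $Q_I$ has nonnegative excess. Allowable words form a basis of $T[n]$. Identify $T[n]^*$ with the span of the allowable $m_I$, taken as the dual basis.

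**Corollary B.** The map $\rho^*$ identifies $R[n]^*$ with the $G$-invariants in $T[n]^*$, and on the dual of the admissible basis it is given by
$$\rho^*(Q_J^*)=\operatorname{Tr}m_J.$$
Formula (2) gives all Adem coefficients in the Dyer–Lashof algebra. Under $Q^s\mapsto P^{-s}$, it also gives those in the Steenrod algebra.

The first clause recovers Kechagias's theorem. The displayed formula strengthens it by determining every dual basis element. Proposition 3 below writes these elements in the Dickson–Mùi generators.

Recall that $\mathrm{Mod}_p\mathrm P$ consists of the languages $\{w:f(w)\not\equiv0\bmod p\}$ with $f\in\#\mathrm P$. For $p=2$ it is $\oplus\mathrm P$.

**Theorem C.** Fix $p$, and write exponents in base $p$.

1. If the exponents have at most $\ell$ digits, $A(I,J)$ can be computed in time $2^{O(n^2)}\ell$.
2. When $n$ is part of the input, deciding whether $A(I,J)\neq0$ is $\mathrm{Mod}_p\mathrm P$-complete under polynomial-time many-one reductions. This holds already for Bockstein-free words in the Dyer–Lashof algebra. It also holds for products of the Steenrod generators $P^{p^i}$, or $Sq^{2^i}$ when $p=2$.

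By [VV], there is therefore no polynomial-time algorithm for general Adem coefficients unless $\mathrm{NP}=\mathrm{RP}$.

## 2. Two adjacent positions

**Lemma 1.** Suppose $K_k(I,J)\ne0$. In the notation of (1):

- (i) $a'>b$.
- (ii) If $a\le b$, then $a\le b'\le b$, and the upper entry of the binomial coefficient is nonnegative.
- (iii) If $a>b$, then either $b'>b$ or $I=J$.

Moreover, $K_k(J,J)=-1$ whenever $a>b$.

*Proof.* Part (i) says that the lower entry is nonnegative. Put $l=b-b'$. The binomial coefficient is
$$\binom{(p-1)l-1+\delta}{a-b+pl-1+\delta}.$$
If $a\le b$, then $pl+\delta\ge1$. So $l\ge0$ and the upper entry is nonnegative. It must be at least the lower entry, which gives $a\le b-l$.

If $a>b$ and the upper entry is nonnegative, then $l\ge 0$ and the lower entry exceeds the upper, so the coefficient vanishes. Hence $l<0$ or $l=\delta=0$. The case $l=\delta=0$ is $I=J$, with value $(-1)^{a-b}\binom{-1}{a-b-1}=-1$. ∎

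For $I$ with a descent at $k$, the Adem relation reads
$$Q_I=\sum_{J\text{ without descent at }k}K_k(I,J)\,Q_J.\tag{3}$$
To check this in length two, note that the left side of an Adem relation has $(a',b')=(r-(p-1)s+\epsilon_2,\,s)$, and its $i$th terms have $b=i$. Their binomial coefficients $\binom\lambda\mu$ have $\mu=b'-a$ and $\lambda-\mu=a'-b-1$. Nonzero terms, both there and in (3), have $\lambda\ge0$ and $a\le b$. So the symmetry $\binom\lambda\mu=\binom\lambda{\lambda-\mu}$ gives (3). In a longer word, the suffix adds one constant to $a,b,a',b'$, which does not change (1). The other exponents are unaffected by the relation.

Each $K_k$ preserves the *weight* $\sum_jp^{j-1}((p-1)a_j-\epsilon_j)$. In (3) we have $a\le b<a'$. Rewriting therefore lowers the exponent vector lexicographically and does not increase its maximum. Only finitely many indices have a given weight and bounded maximum, so rewriting terminates.

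Let $T_kF$ be the sum of the values of $F$ at the $p$ flags that differ from $V_\bullet$ exactly in dimension $k$.

**Lemma 2.** $T_km_J=\sum_IK_k(I,J)\,m_I$.

*Proof.* Only the generators with subscripts $k,k+1$ depend on $V_k$. Write $h=h_k$, $\bar h=h_{k+1}$ and $f=f_{k-1}$. Then
$$f_{k+1}=h\bar hf-(h^p+\bar h)f^p+f^{p^2},\qquad g_{k+1}=g_{k-1}-(u_k+hu_{k+1})f+u_{k+1}f^p.$$
Hence $h\bar h$, $h^p+\bar h$, $u_{k+1}$ and $u_k+hu_{k+1}$ are independent of $V_k$. So is $u_ku_{k+1}$.

The $p+1$ choices of $V_k$ give distinct values of $h$, since $f$ is injective on $V_{k+1}/V_{k-1}$. These values are therefore the roots of
$$X^{p+1}-(h^p+\bar h)X+h\bar h=(X-h)q(X),\qquad q(X)=X(X-h)^{p-1}-\bar h .$$
Thus $T_k(h^j)$ is the $j$th power sum of the roots of $q$. We have $q'=-h(X-h)^{p-2}$. Expanding $q'/q$ at infinity and $-q'/q$ at zero gives
$$\sum_{j\ge0}T_k(h^j)X^{-j-1}=-h\sum_{l\le0}\bar h^{-l}X^{l-1}(X-h)^{(p-1)l-1},$$
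$$\sum_{j<0}T_k(h^j)X^{-j-1}=-h\sum_{l\ge1}\bar h^{-l}X^{l-1}(X-h)^{(p-1)l-1}.$$
So for every $j\in\mathbb Z$,
$$T_k(h^j)=\sum_{l\in\mathbb Z}\binom{(p-1)l-1}{j+pl-1}(-h)^{j+pl}\,\bar h^{-l};$$
in each case the extra values of $l$ contribute zero.

Take $j=a-b$ and multiply by $(h\bar h)^b$. This proves the lemma unless $(\epsilon_k,\epsilon_{k+1})=(1,0)$. In that case, for $F=h^a\bar h^b$,
$$T_k(u_kF)=u_kT_kF+u_{k+1}\big(hT_kF-T_k(hF)\big).$$
Pascal's identity turns the second term into the case $\delta=1$ of (1). ∎

## 3. Proofs of Theorem A and Corollary B

**Step 1: factoring the transfer.** Let $\operatorname{Tr}_j$ be the sum over flags that agree with $V_\bullet$ in dimensions $\ge j$. Thus $\operatorname{Tr}_1=1$ and $\operatorname{Tr}_n=\operatorname{Tr}$. We claim that
$$\operatorname{Tr}_j=\Big(1+\sum_{k=1}^{j-1}T_kT_{k+1}\cdots T_{j-1}\Big)\operatorname{Tr}_{j-1}.\tag{4}$$

The operator $T_k\cdots T_{j-1}$ sums over the ways of changing $V_k,\dots,V_{j-1}$, in that order, to different subspaces $V'_k,\dots,V'_{j-1}$. Put $H=V'_{j-1}$ and $V'_{k-1}=V_{k-1}$. Since $V_i'\cap V_i=V'_{i-1}$, we have $V'_{i-1}=H\cap V_i$ for $k\le i\le j$. Conversely, this formula defines such a sequence for every hyperplane $H\subset V_j$ that contains $V_{k-1}$ but not $V_k$.

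So the bracket in (4) reaches each hyperplane $H$ of $V_j$ exactly once, and $\operatorname{Tr}_{j-1}$ sums over the flags in $H$. This proves (4). By Lemma 2, $\operatorname{Tr}$ preserves $\Delta$.

For $k\le j-2$ we have $T_k\operatorname{Tr}_{j-1}=p\operatorname{Tr}_{j-1}=0$. Also $T_k$ and $T_l$ commute when $|k-l|\ge2$. Hence every subword of $T_1\cdots T_{j-1}$ other than a terminal segment kills $\operatorname{Tr}_{j-1}$. It follows that $\operatorname{Tr}_j=(1+T_1)\cdots(1+T_{j-1})\operatorname{Tr}_{j-1}$, and so
$$\operatorname{Tr}=(1+T_{k_1})\cdots(1+T_{k_r}).\tag{5}$$

**Step 2: the only admissible monomial.** Let $J=(\epsilon,a)$ be admissible. We prove by induction on $j$ that every monomial of $\operatorname{Tr}_jm_J-m_J$ has an exponent vector $a'$ satisfying
$$a'_j\le a_j,\qquad a'_l=a_l\ \ (l>j),\qquad (a'_1,\dots,a'_j)\text{ is not nondecreasing}.$$
The case $j=1$ is empty.

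By induction, every monomial of $\operatorname{Tr}_{j-1}m_J$, including $m_J$, has $a'_{j-1}\le a_{j-1}\le a_j=a'_j$. The term $1$ in (4) therefore has the required form.

By Lemma 1(i) and (ii), after applying $T_{j-1}$ the exponent in position $j-1$ exceeds $a_j$, and the exponent in position $j$ is at most $a_j$. Each subsequent operator $T_i$, for $i=j-2,\dots,k$, leaves position $j$ alone. By (i), it makes the $i$th exponent larger than the previous $(i+1)$st exponent. At the end, the $k$th exponent exceeds $a_j$, while the $j$th is at most $a_j$.

This completes the induction. Taking $j=n$ proves the first assertion of Theorem A(1).

**Step 3: invariants satisfy the Adem relations.** Let $E\in\Delta$ be $G$-invariant. Fix $k$ and put
$$E'=E-\sum_{J\text{ without descent at }k}([m_J]E)\,(1+T_k)m_J .$$
By Lemma 1(i) and (ii), every monomial of $E'$ has a descent at $k$. Since $E'$ is independent of $V_k$, we have $T_kE'=pE'=0$.

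If $E'\ne0$, choose a monomial of $E'$ with least $(k+1)$st exponent. By (iii) and the last sentence of Lemma 1, it occurs in $T_kE'$ with the opposite coefficient. This is a contradiction, so $E'=0$.

Taking coefficients shows that the functional $Q_I\mapsto[m_I]E$ respects (3).

**Step 4: conclusion.** Rewrite $Q_I$ as a combination of admissible words, and apply the functional attached to $E_J$. By Step 2, the coefficient of $Q_J$ is $[m_I]E_J$. This proves part 2. Part 3 follows from (5) and Lemma 2.

Applying instead the functional attached to an arbitrary invariant $E$ gives
$$E=\sum_{J\text{ admissible}}([m_J]E)\,E_J.\tag{6}$$
The $E_J$ are independent by Step 2, so they form a basis. ∎

**Proof of Corollary B.** If $J$ is allowable and $K_k(I,J)\neq0$, then $I$ is allowable. Indeed, $a'>b$ gives the condition in position $k$. In position $k+1$, use $b'\ge a$ in case (ii), and $b'>b$ or $I=J$ in case (iii). The other conditions are unchanged.

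Thus a relation (3) with non-allowable left side has only non-allowable terms, and $R[n]$ is the length-$n$ part of $\mathcal B$ modulo non-allowable words. By (5), $E_J$ contains only allowable monomials when $J$ is allowable. Theorem A(2) now gives $\rho^*(Q_J^*)=E_J$, and (6) identifies the image of $\rho^*$.

For the Steenrod algebra, put $P^0=1$ and $P^i=0$ for $i<0$, reading $Sq^i$ for $P^i$ if $p=2$. The substitution $Q^s\mapsto P^{-s}$ turns each defining relation of $\mathcal B$ into a Steenrod Adem relation if $r\le0$, and into $0=0$ if $r>0$. Admissible words of length $n$ with all $s_k\le0$ map to distinct admissible basis elements. The others map to zero. ∎

**Example.** For $p=2$ and exponents $(0,0,3)$, formula (4) gives
$$E_J=h_3^3+h_2^4h_3+h_2^6+h_1^8h_3+h_1^8h_2^2+h_1^{12}=d_{3,2}^3+d_{3,1}^2 .$$
These six monomials list exactly the words whose normal form contains $Q_0Q_0Q_3$.

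**Remark.** Macdonald's sum-over-flags formula for his finite-field Schur functions $S_\lambda$ is proved in [G, Theorem 3.1]. In our notation it says that $S_\lambda=E_J$, with $\epsilon=0$ and $a_k=(p^{\lambda_{n+1-k}}-1)/(p-1)$. By Corollary B, these Schur functions belong to the dual admissible basis.

## 4. The dual basis in Dickson–Mùi generators

Put $t_k=(h_1\cdots h_{k-1})^{p-1}/h_k$ and $\varphi_k=f_k/(h_1\cdots h_k)$. Then
$$\varphi_k=\varphi_{k-1}-t_k\varphi_{k-1}^p,\qquad t_k=\varphi_{k-1}(y_k)^{1-p}.$$
Consequently $\varphi_n(Y)=\sum_m(-1)^m\xi_mY^{p^m}$, where
$$\xi_m=\frac{d_{n,m}}{d_{n,0}}=\sum_{j_1<\dots<j_m}t_{j_1}^{p^{m-1}}t_{j_2}^{p^{m-2}}\cdots t_{j_m}.\tag{7}$$
When $\epsilon=0$, we have $m_I=\prod t_k^{-s_k}$. Thus $t_1^{i_1}\cdots t_n^{i_n}$ corresponds to $P^{i_1}\cdots P^{i_n}$, and it is admissible exactly when $i_k\ge pi_{k+1}$ for all $k<n$.

The elements $\tau_i=\tau_{n,i}=\pm M_{n;i}/L_n$ are $G$-invariant. The identity $\sum_ku_kf_{k-1}(Y)=\sum_i\tau_iY^{p^i}$ is triangular with diagonal entries $\pm1$. It expresses each $u_k$ in the $\tau_i$, with coefficients polynomial in the $h_j$.

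Since $d_{n,0}^{-1}=t_1^{p^{n-1}}\cdots t_n$, we can write $m_J=d_{n,0}^MF(t)$ for large $M$, with $F$ a polynomial over $\Lambda(\tau_0,\dots,\tau_{n-1})$. For admissible $J$ without Bocksteins, $M=a_n$ suffices.

**Proposition 3.** Let $t_k(z)$ be $t_k$ with the $y_i$ replaced by new indeterminates $z_i$. Treating the $\xi_m$ and $\tau_i$ as constants,
$$E_J=d_{n,0}^M\operatorname{Res}_{z_1=0}\cdots\operatorname{Res}_{z_n=0}\ F(t(z))\prod_{k=1}^n\frac{dz_k}{z_k-\xi_1z_k^p+\dots+(-1)^n\xi_nz_k^{p^n}}.$$

*Proof.* Fix a partial flag $V_1\subset\dots\subset V_{k-1}$. Factor $\varphi_n=\psi\circ\varphi_{k-1}$, where $\psi$ is the additive polynomial with derivative $1$ and root space $W=\varphi_{k-1}(V)$. The choices of $V_k$ correspond to lines in $W$, each of which has $p-1$ nonzero points.

For $i\ge0$, the form $U^{-(p-1)i}dU/\psi(U)$ has no residue at infinity. The residue theorem and the substitution $U=\varphi_{k-1}(z)$ give
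$$\sum_{V_k}t_k^i=-\sum_{0\ne w\in W}w^{-(p-1)i}=\operatorname{Res}_{z=0}\frac{\varphi_{k-1}(z)^{-(p-1)i}\,dz}{\varphi_n(z)}.$$
The last expression is a universal polynomial in $t_1,\dots,t_{k-1}$ and the $\xi_m$. Hence summing over $V_k$ and taking the residue in $z_k$ act by the same rule on polynomials in $t_1,\dots,t_k$ with invariant coefficients. Apply this for $k=n,n-1,\dots,1$. ∎

## 5. Upper bounds

Consider a nonzero term of (2). Passing from $J$ to $I$, the weight is constant and, by Lemma 1, the least exponent never decreases. All intermediate exponents therefore have $O(\ell+n)$ digits. Adding a common constant to all exponents does not change (1), so we may assume that they are nonnegative.

We use Lucas's theorem:
$$\binom\lambda\mu\equiv\prod_i\binom{\lambda_i}{\mu_i}\pmod p\qquad(\mu\ge0).$$
It also holds for negative $\lambda$, using $p$-adic digits.

A nondeterministic machine can guess the chain in (2), compute its contribution as an integer in $\{0,\dots,p-1\}$, and branch into that many accepting paths. This takes polynomial time, so nonvanishing of $A(I,J)$ lies in $\mathrm{Mod}_p\mathrm P$.

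For Theorem C(1), fix the type of each step of the chain: identity, $\delta=0$, or $\delta=1$. There are at most $3^r$ choices, and each determines all the Bockstein patterns. What remains is a sum over at most $2r$ integers, subject to $O(n^2)$ affine equations. The summand is a product of at most $r$ factors $\pm(-1)^\mu\binom\lambda\mu$, where $\lambda,\mu$ are affine forms. Every form and equation involves a bounded number of exponents, with coefficients bounded in terms of $p$.

Process the digits from the least significant end, recording the carry of each form and equation. The carries are bounded, so there are $2^{O(n^2)}$ states. At each digit position, sum over the $2^{O(n^2)}$ choices of digits for the unknowns that are consistent with the equations. Both $\binom\lambda\mu$ and $(-1)^\mu$ factor over the digits in $\mathbb F_p$. The final carries test the equations and the conditions $\mu\ge0$.

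The total time is $2^{O(n^2)}(\ell+n)=2^{O(n^2)}\ell$. ∎

## 6. Hardness

In $\mathbb F_p[S_N]$, let $\sigma_i=(i\ \,i{+}1)$ and $c_i=1+\sigma_i$, and let $w_0$ be the order-reversing permutation. We regard permutations as rearranging tokens placed in positions $1,\dots,N$. Products are performed from left to right.

Deciding whether the number $\#\Phi$ of satisfying assignments of a 3-CNF formula is nonzero modulo $p$ is $\mathrm{Mod}_p\mathrm P$-complete, by the parsimonious Cook–Levin theorem [AB]. The following two propositions therefore complete the proof of Theorem C.

**Proposition 4.** Given a product $W$ of elements $c_i$, one can find in polynomial time indices $I,J$ with $A(I,J)=[w_0]W$. They can be chosen in either restricted class of Theorem C(2).

**Proposition 5.** Given $\Phi$, one can find in polynomial time a product $W$ of elements $c_i$ such that $[w_0]W=\kappa\,\#\Phi$ for some $\kappa\in\mathbb F_p^\times$.

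### Proof of Proposition 4

Pad $W$ with factors $1$ so that it has $m\ge N$ factors. Take $n=mN$ and consider the invariant
$$E=\prod_{j=1}^N\xi_{m+N+1-2j}^{\,p^j}.$$
By (7), the coefficient of $t_1^{i_1}\cdots t_n^{i_n}$ in $E$ counts, modulo $p$, the schedules of the following kind. Particle $j$ descends from level $m+N+1-j$ to level $j$ in unit steps, making at most one step at each time $k=1,\dots,n$. A step from level $x$ costs $p^{x-1}$. The total cost at time $k$ must be $i_k$.

*The invariant $E$ is a dual basis element.* Call a schedule greedy if every particle moves at every time until it finishes. The greedy schedule gives an admissible monomial $m_J$.

Conversely, suppose that a schedule has admissible costs and is greedy before time $k$. The unfinished particles are then $1,\dots,e$, at levels $x_1>\dots>x_e>e$. Admissibility gives
$$pi_k\ \ge\ (p-1)\sum_{l\ge k}i_l\ =\ \sum_{j\le e}(p^{x_j}-p^j)\ >\ \sum_{j\le e}p^{x_j}-p^{e+1}.$$
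But $pi_k$ is the sum of $p^{x_j}$ over the particles that move at time $k$. So all unfinished particles move. By induction the schedule is greedy, and (6) gives $E=E_J$.

*The word $I$.* We prescribe $m$ rounds of $N$ times each, one round for each factor of $W$. Before a round, the particles occupy $N$ consecutive levels, which we call positions $1,\dots,N$ from the top.

For a factor $1$, prescribe the costs $p^{x-1}$ with $x$ running through these levels in the order of positions $N,N-1,\dots,1$. For a factor $c_i$, interchange $i+1$ and $i$ in that order.

Whenever the cost $p^{x-1}$ is prescribed, the particles below level $x$ occupy distinct levels, so their combined cost is less than $p^{x-1}$. Hence exactly one particle moves, and it moves from level $x$.

The only choice arises in a round for $c_i$: the particle in position $i$ joins the one in position $i+1$, and either of them moves next. The round therefore lowers the configuration by one level and acts on the labels by $1+\sigma_i$. At the end, particle $j$ must be at level $j$, which is position $N+1-j$. Hence
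$$A(I,J)=[m_I]E=[w_0]W.$$

All prescribed costs are powers of $p$ with at most $m+N$ digits. This gives the Steenrod instance. Adding a sufficiently large common constant, with polynomially many digits, to the exponents of $I$ and $J$ gives a Bockstein-free Dyer–Lashof instance with the same coefficient. ∎

### Proof of Proposition 5

Define a linear map $\partial:\mathbb F_p[S_{N+1}]\to\mathbb F_p[S_N]$ as follows. If a permutation sends the first token to the last position, delete that token. Send all other permutations to zero. Then $[w_0]\partial X=[w_0]X$.

Call $X$ *constructible* if it is a nonzero scalar multiple of $\partial^kW$ for some product $W$ of elements $c_i$. The $k$ *auxiliary* tokens start in the first $k$ positions and must finish in the last $k$, in reverse order. It suffices to construct an element whose $w_0$-coefficient is a unit times $\#\Phi$.

A *crossing* of adjacent blocks of sizes $k,l$ is the product of $kl$ factors $c_i$ along a reduced word that exchanges the blocks. Taking one block completely past the other requires $kl$ inversions. So exactly one term does this, and it preserves the order within each block.

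Constructible elements are closed under $\partial$, and also under the following operations.

* **Adding idle positions.** Cross the auxiliary tokens past the idle positions in front, apply $W$, and cross them past the idle positions behind. They can finish last only if both crossings are complete.
* **Products.** For $\partial^kW\cdot\partial^lW'$, start with $l$ auxiliary tokens, then $k$ auxiliary tokens, then the $N$ others. Apply $W$ to the last $k+N$ positions and $W'$ to the first $l+N$. Then cross the last two blocks, of sizes $l,k$. The first $l$ auxiliary tokens can finish last only if this crossing is complete. The required final order then imposes exactly the conditions defining $\partial^kW$ and $\partial^lW'$.

An idle position adds $k$ letters. A product with $k$ auxiliary tokens in total adds at most $k^2$ letters. Below, products have polynomially many factors, and the operations are nested to a depth bounded in terms of $p$. All constructions therefore take polynomial time.

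#### The case of odd $p$

In $\mathbb F_p[S_3]$ we have $c_1c_2c_1=c_1+\Sigma$, where $\Sigma$ is the sum of all six permutations. Hence, for $x\in\mathbb F_p$,
$$\partial\big(c_1(x+c_2)c_1c_2\big)=2\big(x+\tfrac12+c_1\big).$$
Starting from $x=0$ and iterating, every $x+\sigma_1$ is constructible. So are all permutations, and all elements $x+(i\ j)$.

Give each variable of $\Phi$ a pair of positions $i,j$. The idempotents $(1\pm(i\ j))/2$ identify the algebra generated by these disjoint transpositions with the algebra of functions on truth assignments. If there are $v$ variables, the coefficient of the identity is $2^{-v}$ times the sum of the function's values.

Fix a clause; we may assume that its variables are distinct. Add two positions $\gamma,\gamma'$ in front, and put $\eta=(1+(\gamma\ \gamma'))/2$. For a literal of the clause with indicator $\chi=(1\pm(i\ j))/2$, the element
$$H=\big(-\tfrac14+(j\ \gamma)\big)\,\chi\eta\,\big(1+(j\ \gamma)\big)$$
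is constructible.

The part of $H$ that preserves $\{i,j\}$ is $\frac14(1-\chi\eta)$. Indeed, terms with exactly one factor $(j\ \gamma)$ do not preserve this pair, and in
$$(j\ \gamma)\chi\eta(j\ \gamma)=\tfrac14\big(1\pm(i\ \gamma)\big)\big(1+(j\ \gamma')\big)$$
only the identity does.

Multiply the elements $H$ for the literals of the clause. Follow this by the permutation that moves the first two positions to the end, and apply $\partial^2$. This retains exactly the terms that interchange the two added tokens. Each variable pair is touched by at most one $H$, so an added token left in such a pair cannot return. Up to a unit, the result is therefore the coefficient of $(\gamma\ \gamma')$ in
$$\prod_\chi(1-\chi\eta)=1-\eta\Big(1-\prod_\chi(1-\chi)\Big).$$
That coefficient is $-\frac12$ times the indicator of the clause.

Multiplying over all clauses constructs the indicator $X$ of $\Phi$. Finally, $[w_0](Xw_0)=2^{-v}\#\Phi$.

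#### The case $p=2$

Here $c_i^2=0$.

*First, $c_i+c_j$ is constructible for $j\ge i+2$.* Apply $D=c_2c_1c_3c_2c_1c_3c_2$ to the arrangement $(a,b,c,d)$. Write $[ab]$ for the sum of the four arrangements whose first two tokens are $a,b$ in either order. The first three factors give $[ab]+[ac]$. The first six give
$$[ab]+[ac]+[bd]+[cd].$$
After the last factor, the terms with $a,b$ in the last two positions are
$$[cd]+(c,d,a,b)+(d,c,b,a)=(c,d,b,a)+(d,c,a,b).$$
Thus, when $D$ takes one pair past the other, it swaps exactly one of the two pairs.

Take two auxiliary tokens past all the others. Use $D$ at the pairs $(i,i+1)$ and $(j,j+1)$, and ordinary crossings elsewhere. An auxiliary token left behind cannot finish last. If $\sigma$ denotes the swap of the auxiliary tokens, $\partial^2$ extracts the coefficient of $\sigma$ in $(\sigma+\sigma_i)(\sigma+\sigma_j)$. This is $\sigma_i+\sigma_j=c_i+c_j$.

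*Next, let $z_1,\dots,z_4$ be elements $c_i$ on disjoint pairs.* They commute and have square zero. Add three positions in front and form the constructible element
$$(c_1+z_1)(c_2+z_2)(c_1+z_3)(c_2+z_4)\,c_1.$$
Cross the three added tokens past the others and apply $\partial^3$. This extracts the coefficient of the longest element of $S_3$.

Words with a repeated adjacent letter vanish. Alternating words of lengths $3,4,5$ have coefficients $1,0,1$, respectively, and shorter words have coefficient $0$. We obtain
$$f=1+z_1z_2+z_2z_3+z_3z_4.$$
Omitting the summands $z_3,z_4$ constructs $1+z_1z_2$. Since $f^2=1$, we can also construct
$$f\,(1+z_1z_2)(1+z_2z_3)(1+z_3z_4)=1+z_1z_2z_3z_4.$$

*Now encode $\Phi$ as an exact cover problem.* The ground set consists of the variables $v$, the clauses $C$, and the triples $(C,v,b)$, where $v$ occurs in $C$ and $b\in\{0,1\}$. Use the sets
$$\{v\}\cup\{(C,v,b):v\text{ occurs in }C\}$$
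for each $v$ and $b$, and the sets
$$\{C\}\cup\{(C,v,1-\alpha(v)):v\text{ occurs in }C\}$$
for each assignment $\alpha$ of the variables of $C$ that satisfies $C$. Exact covers correspond bijectively to satisfying assignments of $\Phi$.

Double every ground element, so that all sets have even size. Replace a set $S'\sqcup S''$ of size at least six, where $|S'|=3$, by
$$S'\cup\{y\},\qquad\{y,y'\},\qquad\{y'\}\cup S'',$$
with new ground elements $y,y'$. This preserves the number of exact covers. After repeating it, all sets have size two or four.

Give each ground element $e$ a pair of adjacent positions, with corresponding element $z_e$. Then
$$X=\prod_S\Big(1+\prod_{e\in S}z_e\Big)$$
is constructible. Its coefficient of $\prod_ez_e$ is $\#\Phi$ modulo 2. This is also its coefficient of the permutation that swaps every pair.

Let $Y$ be the product of the $c_i$ along a reduced word that reverses the order of the pairs and preserves the order within each pair. By counting inversions, $w_0$ arises in $XY$ only from swapping every pair and using every letter of $Y$. Hence $[w_0](XY)=\#\Phi$ in $\mathbb F_2$. This proves Proposition 5, and with it Theorem C. ∎
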